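\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\m}{\mathsf m}
\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\boldsymbol h}
\newcommand{\sumd}{\sideset{}{^{\neq}}\sum}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title[Kloosterman paths of arbitrary moduli]{Kloosterman paths of arbitrary moduli:\\ stable laws and a limit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
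\subjclass[2020]{11L05, 11T23, 60F05, 60F17, 60G52}
\keywords{Kloosterman sums, composite moduli, stable laws, Poisson processes, random Fourier series}

\begin{abstract}
Limit theorems for the path joining the partial sums of $S(a,b;q)/\sqrt q$ are known when $q$ is a prime power. We treat arbitrary moduli, with $b$ fixed and $a$ random. Once the number $\omega(q)$ of prime factors tends to infinity, the right scale is the mean absolute value $\kappa_q$ of the normalized complete sums, and the values of the path at generic times follow a universal multivariate Cauchy law. For almost all $q$, the path fills a disc of radius asymptotic to $\pi^{-1}\kappa_q\log\omega(q)$. The largest incomplete sum therefore has typical size $\sqrt q\,(\log q)^{-\log(3\pi/8)+o(1)}$. For the same moduli, the sums of length $q/(\log q)^\lambda$ pass through stable laws of every index between $1$ and $2$, and become Gaussian at the threshold $\lambda=1/2$.
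\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The curves drawn by partial exponential sums have been studied since the work of Lehmer \cite{Leh} and Loxton \cite{Lo}. Kowalski and Sawin \cite{KS} showed that, for Kloosterman sums of prime modulus, they are modelled by a random Fourier series with Sato--Tate coefficients. Ricotta and Royer \cite{RR} found a different series for the moduli $p^n$ with $n\geq2$ fixed; see also \cite{RRS}. Mili\'cevi\'c and Zhang \cite{MZ} handled the high powers of a fixed odd prime. For prime moduli, the maximum of the path is studied in \cite{ABL} and \cite{Leb}. All these moduli form a set of density zero. The aim of this work is to describe the path for a general modulus, where its size, its law and its shape all turn out to be different.

Let $q\geq2$, and fix $b$ in $(\Z/q\Z)^\times$, in any way depending on $q$. Put $f_a(x)=e((ax+b\overline x)/q)$ if $(x,q)=1$, and $f_a(x)=0$ otherwise. The Kloosterman path is
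\[
\Kl_q(t)=\frac1{\sqrt q}\int_0^{qt}f_a(\lceil u\rceil)\,du\qquad(0\leq t\leq1).
\]
Its image $\gamma_q$ is the polygon through the normalized partial sums. For prime powers, this parametrization differs from that of \cite{RR} by $O(q^{-1/2})$. We let $a$ be uniformly distributed in $(\Z/q\Z)^\times$, so that $\Kl_q$ is a random element of $C^0([0,1],\C)$. Define
\[
K_q(m)=\frac{S(m,b;q)}{\sqrt q}\in\R,\qquad \kappa_q=\frac1q\sum_{m\bmod q}|K_q(m)|.
\]
The function $\kappa_q$ is multiplicative and does not depend on $b$. As $p\to\infty$, one has $\kappa_p\to8/(3\pi)$, and $\kappa_{p^n}\to2/\pi$ for $n\geq2$. Let $\omega(q)$ be the number of distinct primes dividing $q$.

\begin{theoint}[A universal Cauchy law]\label{A}
Let $q$ run through any sequence with $\omega(q)\to\infty$. Let $t_1,\dots,t_r\in[0,1]$ be such that no non-trivial integer linear combination of them is rational or a Liouville number. Then $(\Kl_q(t_j)/\kappa_q)_{j\leq r}$ converges in law to the symmetric $1$-stable vector $(Z_j)_{j\leq r}$ given, for $z_1,\dots,z_r\in\C$, by
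\[
\E\exp\Big(i\Re\sum_j\overline{z_j}Z_j\Big)=\exp\Big(-\frac12\int_{[0,1]^r}\Big|\Im\sum_j\overline{z_j}\,(e(\theta_j)-1)\Big|\,d\boldsymbol\theta\Big).
\]
\end{theoint}

\begin{remark}
Almost every tuple of times is allowed. The variables $\Re Z_1$ and $\Im Z_1$ are Cauchy, of scales $1/\pi$ and $1/2$. Nothing is assumed about the sizes of the primes dividing $q$ or about their exponents. Thus the difference between the limits in \cite{KS}, \cite{RR} and \cite{MZ} survives only in the number $\kappa_q$.
\end{remark}

Call a prime $p$ \emph{large} for $q$ if $p\,\|\,q$ and $p>\exp(\omega(q)^3)$. Call a sequence of moduli \emph{typical} if $\omega(q)\to\infty$ and all but $o(\omega(q))$ of the primes dividing $q$ are large. There is a typical sequence of natural density $1$ along which $\omega(q)\sim\log\log q$. This follows from the Hardy--Ramanujan theorem, because an integer $q\leq x$ has on average $O(\log\log\log x)$ prime factors that are repeated or smaller than $\exp((2\log\log x)^3)$.

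\begin{theoint}[The limit shape]\label{B}
Along a typical sequence, the Hausdorff distance between $\gamma_q/\kappa_q$ and the disc $\{|z|\leq\pi^{-1}\log\omega(q)\}$ is $\OP(\log\log\omega(q))$. In particular, for $q$ in a set of density $1$, for every $b$, and for all but $o(\varphi(q))$ invertible classes $a$,
\[
\max_{N\leq q}\Big|\sum_{\substack{1\leq x\leq N\\(x,q)=1}}e\Big(\frac{ax+b\overline x}q\Big)\Big|
\sim\frac{\kappa_q\sqrt q}{\pi}\log\log\log q=\frac{\sqrt q}{(\log q)^{\log(3\pi/8)+o(1)}}.
\]
\end{theoint}

\begin{remark}
Here $\log(3\pi/8)=0.163\ldots$, so all the partial sums simultaneously show more than square-root cancellation. The constant $8/(3\pi)$ is familiar from averages of \emph{complete} sums over the modulus; see Fouvry and Michel \cite{FM}, and Kowalski and Soundararajan \cite{KSo} for other phases.
\end{remark}

We turn to shorter sums. Let $\mu_{ST}$ be the Sato--Tate measure on $[-2,2]$, and put
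\[
\psi(s)=\log\int|x|^s\,d\mu_{ST}=\log\frac{\Gamma(s+1)}{\Gamma(\frac s2+1)\Gamma(\frac s2+2)},\qquad I(s)=s\psi'(s)-\psi(s).
\]
On $[1,2]$, the function $I$ increases from $I(1)=\log(3\pi/2)-4/3=0.216\ldots$ to $I(2)=1/2$. Let $B(y)=(e(y)-1)/(2i\pi y)$, with $B(0)=1$.

\begin{theoint}[From Cauchy to Gauss]\label{C}
Let $q$ run through a typical sequence, and let $L=e^{(\lambda+o(1))\omega(q)}$ with $\lambda>0$ fixed.
\begin{enumerate}
\item If $\lambda<I(1)$, then $\Kl_q(1/L)/\kappa_q$ converges in law to $Z_1$.
\item If $\lambda=I(\alpha)$ with $1<\alpha<2$, there are numbers $A_q=e^{(\psi'(\alpha)-\lambda+o(1))\omega(q)}$ such that $\Kl_q(1/L)/A_q$ converges to the symmetric $\alpha$-stable law on $\C$ with characteristic function $z\mapsto\exp(-\int_\R|\Re(\overline zB(y))|^\alpha dy)$.
\item If $\lambda>1/2$, then $(Lq/\varphi(q))^{1/2}\,\Kl_q(1/L)$ converges in law to a standard complex Gaussian variable.
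\end{enumerate}
\end{theoint}

For almost all moduli, the central limit theorem therefore sets in at the length $q/(\log q)^{1/2+o(1)}$. We do not treat the two critical values of $\lambda$.

\begin{remark}
The $h$-th Fourier coefficient of the path is close to $K_q(a-h)/(2i\pi h)$, and the numerator is a product of $\omega(q)$ independent factors. It is usually far smaller than $\kappa_q$. The path is governed by rare frequencies $h$, exponentially large in $\omega(q)$, where the product is unusually big. We show that these form a Poisson process. For sums of independent random exponentials, the resulting transitions are those of the random energy model \cite{BKL}, \cite{BBM}. A Poisson process of Fourier coefficients also underlies the extension of Kesten's Cauchy law by Dolgopyat and Fayad \cite{DF}. The arithmetic difficulty here is that the relevant $h$ may be much larger than every prime factor of $q$, so that each local factor runs through its period many times.
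\end{remark}

As a by-product, our tools also cover a bounded number of prime factors. Let $\mu$ be the measure of \cite{RR}, namely the average of $\delta_0$ and of the arcsine law on $[-2,2]$. Put $\beta(0;t)=t$ and $\beta(h;t)=(e(ht)-1)/(2i\pi h)$ for $h\neq0$.

\begin{theoint}[Boundedly many prime factors]\label{D}
Fix $r\geq1$. The paths $\Kl_q$ with $\omega(q)\leq r$ form a tight family in $C^0([0,1],\C)$. Suppose that $q=p_1^{n_1}\cdots p_r^{n_r}$ with distinct primes $p_j\to\infty$, that $n_j=1$ for $j\leq r_0$, and that $n_j\geq2$ varies arbitrarily for $j>r_0$. Then $\Kl_q$ converges in law to
\[
t\mapsto\sum_{h\in\Z}\beta(h;t)\,V_{1,h}\cdots V_{r,h},
\]
where the $V_{j,h}$ are independent, of law $\mu_{ST}$ for $j\leq r_0$ and of law $\mu$ for $j>r_0$.
\end{theoint}

\begin{remark}
The case $r=1$ includes the regime where $p$ and $n$ both grow, which is raised in \cite{RR}. Tightness with $b$ fixed is proved in \cite{RRS} for fixed $n\geq31$, and in \cite{MZ} for fixed odd $p$. We avoid individual bounds for short sums by using the Carleson--Hunt inequality, which Montgomery \cite{Mo} applied to the large sieve. A variational form of it is used for zeta paths in \cite{DFW}.
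\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{s2} describes the joint law of the local factors. Section \ref{s3} truncates the Fourier series of the path. The main arithmetic estimate is proved in Section \ref{s4} and applied to the Fourier coefficients in Section \ref{s5}. The four theorems are deduced in Section \ref{s6}. Appendix \ref{app} recalls two probabilistic facts.

\smallskip
\noindent\textbf{Notations.} We write $e(x)=e^{2i\pi x}$ and $\omega=\omega(q)$, and $\|x\|$ is the distance from $x$ to $\Z$. The symbol $\E$ is the average over the invertible classes $a$, and $\A$ is the average over all classes. Both also integrate any auxiliary independent random variables. We put $\m_q(s)=\A|K_q|^s$. The sum $\sum^{\neq}$ runs over tuples with distinct entries. We write $X=\OP(y)$ if $X/y$ is bounded in probability. The letters $c,C$ denote positive constants that may change from line to line. All estimates are uniform in $b$. We freely use $q\geq\omega!$ and $q/\varphi(q)\leq\omega+1$.

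\section{The local factors}\label{s2}

Let $Q=p^n$ run over the prime powers exactly dividing $q$. By the Chinese remainder theorem,
\[
K_q(m)=\prod_QK_Q(m),
\]
where $K_Q$ is formed with the parameter $b\,\overline{(q/Q)}^{2}$. In this section we call that parameter $b$ again. The classes $a\bmod Q$ are independent under $\E$, and also under $\A$. If $q'$ is a product of some of the $Q$, then $K_{q'}$ denotes the corresponding partial product.

Call $Q$ \emph{deep} if $p$ is odd and $n\geq2$, or if $p=2$ and $n\geq8$. For deep $Q$ and $m\in\Z_p$, the sum $K_Q(m)$ vanishes unless $bm=y^2$ with $y\in\Z_p^\times$, and then
\begin{equation}\label{salie}
K_Q(m)=2\Re\big(g_Q(y)\,e(2y/Q)\big).
\end{equation}
For odd $p$, the factor $g_Q(y)$ has modulus $1$ and depends only on $y\bmod p$ \cite[(12.39)]{IK}. For $p=2$, it has modulus $\sqrt2$ and depends only on $y\bmod8$. Indeed, stationary phase restricts $S(y,y;2^n)$ to $x=\pm(1+z)$ with $2^{\lfloor n/2\rfloor-1}\mid z$. There $x+\overline x\equiv\pm(2+z^2)\bmod 2^n$, which leaves a Gauss sum modulo $4$ or $8$.

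Together with Weil's bound, the trivial bound for $Q\mid2^7$, and Parseval's identity, this gives
\begin{equation}\label{basic}
|K_Q|\leq6,\qquad \m_Q(2)=1-1/p,\qquad 1/12\leq\kappa_Q\leq1.
\end{equation}

The input for prime moduli is the independence of Kloosterman sheaves used in \cite{KS}. We record its dependence on the parameters. Put $\sym_\ell(2\cos\theta)=\sin((\ell+1)\theta)/\sin\theta$. These polynomials are orthonormal for $\mu_{ST}$.

\begin{lemma}[Prime moduli]\label{prime}
Let $p$ be odd and let $h_1,\dots,h_k$ be distinct modulo $p$. Let $\ell_1,\dots,\ell_k\geq0$ be integers, not all zero, and put $R=\prod(\ell_j+1)$. Then
\[
\E\prod_j\sym_{\ell_j}(K_p(a-h_j))\ll kR\,p^{-1/2}
\]
with an absolute constant. The same holds for $\A$.
\end{lemma}

\begin{proof}
Pull back the normalized Kloosterman sheaf by $a\mapsto b(a-h_j)$. The result has rank $2$ and weight $0$. It is lisse away from $h_j$ and $\infty$, tame at $h_j$, and has breaks $1/2$ at $\infty$ \cite{Ka}. The direct sum of these $k$ sheaves has geometric monodromy group $\mathrm{SL}_2^k$; see \cite{KS} and \cite{FKM}. So the tensor product of their symmetric powers is geometrically irreducible, of rank $R>1$. On the affine line minus the $h_j$, its only compactly supported cohomology is $H^1_c$. By the Euler--Poincar\'e formula, this has dimension at most $(k-1)R+R/2$. Deligne's theorem \cite{De} concludes, since each omitted value of $a$ contributes $O(R/p)$.
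\end{proof}

We now define a model for $K_Q$. If $Q$ is not deep, let $\rho_Q=1$ and let $U_1,U_2,\dots$ be independent of law $\mu_{ST}$. If $Q$ is deep, let $\rho_Q(m)$ be $|g_Q|$ when $bm$ is a square in $\Z_p^\times$ and $0$ otherwise, and let the $U_j$ be independent with the arcsine law. In the deep case, $\rho_Q$ has period $p'$, where $p'=p$ for odd $p$ and $p'=8$ for $p=2$.

For distinct integers $h_1,\dots,h_k$, let $\Delta_p$ be the largest power of $p$ dividing $\prod_{i<j}(h_i-h_j)$. Weil's bound for the Legendre symbol gives, for any functions $G_j$ bounded by $1$,
\begin{equation}\label{weil}
\E\prod_jG_j(\rho_Q(a-h_j))=\prod_j\A\,G_j(\rho_Q)+O_k(\Delta_p\,p^{-1/2}).
\end{equation}

\begin{proposition}[Equidistribution, uniformly in $p$ and $n$]\label{local}
For each $k$ there is $\delta=\delta(k)\in(0,1/2)$ with the following property. If $F$ is bounded by $T$ and $T$-Lipschitz on $[-6,6]^k$, and $h_1,\dots,h_k$ are distinct integers, then
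\[
\E F\big((K_Q(a-h_j))_j\big)=\E F\big((\rho_Q(a-h_j)U_j)_j\big)+O_k(T\Delta_pQ^{-\delta}).
\]
The same holds for $\A$.
\end{proposition}

\begin{remark}
The product over signs in the proof is borrowed from the counting argument of \cite{RR}. Sums of products in the depth aspect are treated in \cite{MZ}, and with much better exponents in \cite{MRS}. We need only a small saving, but for every prime power.
\end{remark}

\begin{proof}
Take $T=1$. We may assume that $Q>2^7$ and $\Delta_p<Q$.

Suppose that $Q=p$. The Fej\'er mean of order $N$ of $F((2\cos\theta_j)_j)$ approximates it within $O(N^{-1/2})$. This mean is a combination of $O(N^k)$ products of polynomials $\sym_{\ell_j}$ with $\ell_j\leq N$, and the coefficients are bounded. By Lemma \ref{prime}, the total error is $O(N^{-1/2}+N^{2k}p^{-1/2})$. Take for $N$ a small power of $p$.

Suppose that $Q$ is deep. Split $\Z_p$ into classes $\mathcal D$ modulo $p$, or modulo $16$ if $p=2$. On each class, the set $J$ of indices with $\rho_Q(a-h_j)\neq0$ is constant. For $j\in J$, choose an analytic square root $y_j(a)$ of $b(a-h_j)$ on $\mathcal D$. Then $g_Q(y_j)$ is constant on $\mathcal D$. By \eqref{salie} and Fej\'er approximation on $(\R/\Z)^J$, we must bound the integrals
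\[
W_{\mathcal D}(\boldsymbol\ell)=\int_{\mathcal D}e\Big(\frac2Q\sum_{j\in J}\ell_jy_j(a)\Big)da,\qquad0<\max|\ell_j|\leq N.
\]
Let $n'=\lceil n/2\rceil$ for odd $p$, and $n'=\lceil n/2\rceil+1$ for $p=2$. Then $n-n'\geq n/3$. For $z\in p^{n'}\Z_p$, the binomial series gives $2y_j(a+z)\equiv2y_j(a)+bz/y_j(a)\bmod Q$. Averaging over $z$ shows that $|W_{\mathcal D}(\boldsymbol\ell)|$ is at most the measure of the set of $a\in\mathcal D$ with $|\sum\ell_j/y_j(a)|_p\leq Q^{-1/3}$. Such an $a$ satisfies $|P(a)|_p\leq Q^{-1/3}$, where
\[
P(a)=\prod_{\boldsymbol\epsilon\in\{\pm1\}^J}\Big(\sum_{i\in J}\epsilon_i\ell_i\prod_{j\in J\setminus\{i\}}y_j\Big).
\]
This product is even in each $y_j$. It is therefore a polynomial in $a$ over $\Z$, of degree at most $D=k2^k$, and it depends on $\mathcal D$ only through $J$. If $\ell_i\neq0$, then setting $y_i=0$ gives $|P(h_i)|_p\geq(N\Delta_p)^{-D}$.

For any root $\xi$ of $P$ in $\overline{\mathbb Q}_p$ and any $a\in\Z_p$, one has $|a-\xi|_p/|h_i-\xi|_p\geq\min(1,|a-\xi|_p)$. So if $|P(a)|_p\leq u|P(h_i)|_p$ with $u<1$, then $a$ lies within $u^{1/D}$ of a root. These $a$ form a set of measure at most $Du^{1/D}$. Summing over the classes with a given $J$, we obtain
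\[
\sum_{\mathcal D}|W_{\mathcal D}(\boldsymbol\ell)|\leq DN\Delta_pQ^{-1/(3D)}.
\]
The units are a union of classes, of measure at least $1/2$. For both averages, the total error is thus $O(N^{-1/2}+N^{k+1}\Delta_pQ^{-1/(3D)})$. Take for $N$ a small power of $Q$.
\end{proof}

In particular, as $p\to\infty$, the law of $K_Q$ tends to $\mu_{ST}$ for $n=1$, and to $\mu$ uniformly for $n\geq2$. Under neither law is $|x|$ constant. Hence the inequality $\m_Q(1/2)\leq\kappa_Q^{1/2}$ improves by a fixed factor for all but finitely many $p$, and
\begin{equation}\label{half}
\A(|K_q|/\kappa_q)^{1/2}\ll e^{-c\,\omega(q)}
\end{equation}
for every $q$, with absolute constants.

\section{The truncation of the Fourier series}\label{s3}

\begin{proposition}[Uniform truncation]\label{trunc}
There are absolute constants $c,C>0$ such that, for all integers $H$ with $20\leq H\leq q^c$,
\[
\E\sup_{0\leq t\leq1}\Big|\Kl_q(t)-\sum_{|h|\leq H}\beta(h;t)K_q(a-h)\Big|^4\leq C^\omega\,\frac{(\log H)^4}H.
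\]
\end{proposition}

\begin{proof}
We may replace $\E$ by $\A$. Fix a smooth function $w$, supported in $[-2,3]$ and equal to $1$ on $[-1,2]$. For $0\leq j<H$, put
\[
T_j(\theta)=q^{-1/2}\sum_{x\in\Z}w(Hx/q-j)f_0(x)e(x\theta).
\]
Poisson summation gives $T_j(a/q)=H^{-1}\sum_h\widehat w(h/H)e(-hj/H)K_q(a+h)$.

Expand the fourth moment. The quadruples $\h$ in which every value occurs an even number of times contribute at most $C^\omega H^{-2}$. For any other quadruple, the main term in Proposition \ref{local} vanishes for each $Q$, because the $U_j$ are symmetric. Multiplying over $Q$ gives
\[
\Big|\A\prod_{i\leq4}K_q(a+h_i)\Big|\leq C^\omega(1+\max|h_i|)^6q^{-\delta}
\]
with an absolute $\delta>0$. Hence, if $c\leq\delta/8$,
\begin{equation}\label{fourth}
\A|T_j(a/q)|^4\leq C^\omega H^{-2}.
\end{equation}

The frequencies of $T_j$ lie in an interval of length $q/4$, so the left side of \eqref{fourth} equals $\int_0^1|T_j|^4$. Let $T_j^*(\theta)$ be the largest modulus of a subsum of $T_j(\theta)$ over an interval of integers $x$. The Carleson--Hunt inequality \cite{Hu} states that $\int_0^1(T_j^*)^4\ll\int_0^1|T_j|^4$.

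All these subsums are reproduced by convolution with one modulated de la Vall\'ee Poussin kernel $V$, with $|V(\theta)|\ll q(1+q\|\theta\|)^{-2}$. Thus $T_j^*\leq T_j^**|V|$, and H\"older's inequality gives $\A\,T_j^*(a/q)^4\ll\int_0^1(T_j^*)^4$.

Let $\Omega$ be the supremum of $|\Kl_q(t)-\Kl_q(t')|$ over $|t-t'|\leq1/H$. Then $\Omega\leq\max_jT_j^*(a/q)+2q^{-1/2}$. Summing over $j$, we get $\A\,\Omega^4\leq C^\omega/H$.

The function $g(t)=\Kl_q(t)-tK_q(a)$ vanishes at $0$ and at $1$. Integration by parts gives
\[
\widehat g(h)=\frac{K_q(a-h)}{2i\pi h}\int_0^1e(hu/q)\,du=\frac{K_q(a-h)}{2i\pi h}+O(6^\omega/q)\qquad(h\neq0).
\]
By the inequalities of Jackson and Lebesgue \cite{Zy}, the $H$-th Fourier partial sum of $g$ is uniformly within $O((\Omega+6^\omega/H)\log H)$ of $g$. Apply this at $t$ and at $0$, and subtract.
\end{proof}

\section{Asymptotics of the correlations}\label{s4}

From now until Section \ref{sD}, $q$ runs through a sequence with $\omega\to\infty$. Fix $0<\lambda_0<\lambda_1$ and put
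\[
H_0=e^{\lambda_0\omega},\qquad H_1=\lceil e^{\lambda_1\omega}\rceil=q^{o(1)},\qquad\HH=\{h\in\Z:\ H_0<|h|\leq H_1\}.
\]
We always take $\lambda_1$ large. By Proposition \ref{trunc}, truncating the path at $H_1$ then costs $\OP(e^{-C\omega})$, with $C$ as large as we wish.

\begin{lemma}[Removing the coprimality condition]\label{sieve}
If $F\geq0$ is $q$-periodic and $J$ is an interval of length $|J|\geq H_0$, then $\sum_{h\in J}\E F(a-h)\ll|J|\,\A F$.
\end{lemma}

\begin{proof}
The left side is $\varphi(q)^{-1}\sum_{m\bmod q}F(m)\,\#\{h\in J:(m+h,q)=1\}$. Inclusion--exclusion over the primes $p\mid q$ with $p\leq\omega$ bounds the cardinality by $|J|\prod_{p\mid q,\,p\leq\omega}(1-1/p)+e^{o(\omega)}$. This is $O(|J|\varphi(q)/q)$, since $\prod_{p\mid q,\,p>\omega}(1-1/p)\gg1$.
\end{proof}

A real number $\vartheta$, possibly depending on $q$, is \emph{non-resonant} if there is a fixed $c_0>0$ such that, for $\omega$ large,
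\[
\|d\vartheta\|\geq e^{c_0\omega}/H_0\qquad(1\leq d\leq e^{c_0\omega}).
\]
A fixed irrational number that is not a Liouville number is non-resonant.

Let $\alpha\in[1,2]$ and $\nu\in\{0,1\}$. A \emph{test function} is a function of $x\in\R$ and $h\in\HH$ of the form
\[
\phi(x,h)=w(h)\,e(\vartheta h)\,\frac{|x|^\alpha\sgn(x)^\sigma}{\m_q(\alpha)}\,G(\log|x|-\nu\log|h|),\qquad\phi(0,h)=0,
\]
where:
\begin{itemize}
\item $\sigma\in\{0,1\}$, and $\vartheta$ is zero or non-resonant;
\item $w(y)\ll|y|^{-1}$ and $w'(y)\ll|y|^{-2}$ for real $y\neq0$;
\item $G$ is smooth, supported in an interval of length $O(\omega)$, and $G^{(j)}\ll_j1$ for all $j\geq0$.
\end{itemize}
All these data, and $\alpha$, may vary with $q$, provided that the constants do not.

\begin{proposition}[Factorization of the correlations]\label{corr}
Fix $k\geq1$ and $A>0$. For test functions $\phi_1,\dots,\phi_k$ with the same $\alpha$ and $\nu$,
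\[
\sumd_{\h\in\HH^k}\E\prod_j\phi_j(K_q(a-h_j),h_j)=\prod_j\Big(\sum_{h\in\HH}\A\,\phi_j(K_q,h)\Big)+O(\omega^{-A}).
\]
The $j$-th factor on the right is $O(\omega^2)$. It is $O(\omega^{-A})$ unless $\sigma_j=0$ and $\vartheta_j=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: separating the primes.} Write $G_j(u)=\int\widetilde G_j(\tau)e^{i\tau u}d\tau$, where $\widetilde G_j(\tau)\ll_N\omega(1+|\tau|)^{-N}$ for every $N$. Given $\tau_1,\dots,\tau_k$, put $T=1+\max|\tau_j|$ and
\begin{gather*}
F_j(x)=|x|^{\alpha+i\tau_j}\sgn(x)^{\sigma_j},\qquad u_j(h)=w_j(h)|h|^{-i\nu\tau_j}e(\vartheta_jh),\\
C_Q(\h)=\m_Q(\alpha)^{-k}\,\E\prod_jF_j(K_Q(a-h_j)),\qquad M_Q=\m_Q(\alpha)^{-k}\prod_j\A F_j(K_Q).
\end{gather*}
Then $|M_Q|\leq1$, and $M_Q$ is exactly the mean of $C_Q(\h)$ over $\h\bmod Q$. Put $\theta=1/(2k^2)$ and $\eta=\delta\theta/4$, where $\delta=\min(\delta(1),\delta(k))$. We claim that, for $T\leq\omega^\eta$,
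\begin{equation}\label{claim}
\sumd_{\h\in\HH^k}\prod_ju_j(h_j)\prod_QC_Q(\h)=\prod_QM_Q\prod_j\sum_{h\in\HH}u_j(h)+O(e^{-c\omega}).
\end{equation}

Assume this for now. The case $\tau_j=\sigma_j=\vartheta_j=0$, $w_j(h)=1/|h|$ shows that the left side is $O(\omega^k)$ for all $T$. The same is clear for the main term. The $F_j$ are multiplicative, so integrating against $\prod\widetilde G_j(\tau_j)$ gives the stated formula; the range $T>\omega^\eta$ contributes $O(\omega^{-A})$.

The bound $O(\omega^2)$ for each factor follows in the same way. If $\vartheta_j\neq0$, partial summation gives $\sum u_j(h)\ll Te^{-c_0\omega}$. If $\sigma_j=1$, then $|\A F_j(K_Q)|/\m_Q(\alpha)$ is at most $1$, and it is $O(Tp^{-\delta})$ by Proposition \ref{local}. At least half of the primes dividing $q$ exceed $\omega/2$, so the product over $Q$ is exponentially small for $T\leq\omega^\eta$. It remains to prove \eqref{claim}.

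\emph{Step 2: expansion by periods.} Let $\Phi_Q(\h)$ be obtained from $C_Q(\h)$ by replacing $K_Q(a-h_j)$ with $\rho_Q(a-h_j)U_j$. If $Q$ is deep, let $\varepsilon_{p'}$ be $\Phi_Q$ minus its mean, and put $\varepsilon_Q=C_Q-M_Q-\varepsilon_{p'}$. Otherwise $\Phi_Q$ is constant, and we only define $\varepsilon_Q=C_Q-M_Q$.

Each function $\varepsilon_r$ so defined is $r$-periodic, has mean zero, and is $O(1)$. By Proposition \ref{local} with one shift, the mean of $\Phi_Q$ is $M_Q+O(TQ^{-\delta})$. Proposition \ref{local} and \eqref{weil} now give, for distinct $h_j$,
\begin{equation}\label{eps}
\varepsilon_r(\h)\ll\min(1,T\Delta_pr^{-\delta})\leq T\Delta_p^\theta\,r^{-4\eta}.
\end{equation}
Multiplying out, we get
\[
\prod_QC_Q(\h)=\sum_dM^{(d)}\varepsilon_d(\h),\qquad\varepsilon_d=\prod_{r\,\|\,d}\varepsilon_r,\qquad M^{(d)}=\prod_{(Q,d)=1}M_Q.
\]
Here $d$ runs over the divisors of $q$ whose prime power components are among the indices $r$. For $d>1$, the function $\varepsilon_d$ is $d$-periodic, has mean zero, and is bounded by $d^C$. Let $D=e^{c_1\omega}$, with $c_1>0$ small.

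\emph{Step 3: large periods.} By Rankin's trick and \eqref{eps},
\[
\sum_{d>D}|\varepsilon_d(\h)|\leq D^{-2\eta}\prod_{p\mid q}\big(1+CT\Delta_p^\theta p^{-2\eta}\big)\leq D^{-2\eta}e^{O(\omega^{1-\eta})}\prod_{p\mid q}\Delta_p^\theta.
\]
By the choice of $\theta$, the last product is at most $1+\sum_{i<j}\sum_gg^{1/2}$, where $g$ runs over the divisors of $h_i-h_j$ composed of primes dividing $q$. Since $\max(|h|,|h'|)\geq|h-h'|/2$,
\[
\sum_{\substack{h\neq h'\in\HH\\g\mid h-h'}}\frac1{|hh'|}\ll\frac{\omega^2}g.
\]
Moreover $\sum_{g\mid q^\infty}g^{-1/2}=e^{O(\sqrt\omega)}$. So the terms $d>D$ contribute at most $D^{-2\eta}e^{o(\omega)}$ to \eqref{claim}.

\emph{Step 4: small periods.} For $d\leq D$, we add the tuples with a repeated entry, at a cost $O(d^C\omega^k/H_0)$. The term $d=1$ becomes the main term.

For $d>1$, expand $\varepsilon_d$ in the characters $e(\boldsymbol\xi\cdot\h/d)$ with $\boldsymbol\xi\not\equiv0\bmod d$. For each character, the sum over $\h$ factors. Choose $j$ with $d\nmid\xi_j$. Whether $\vartheta_j$ is zero or non-resonant, one has $\|\vartheta_j+\xi_j/d\|\geq e^{c_0\omega}/(dH_0)$, provided that $c_1\leq c_0\leq\lambda_0$. By partial summation, the sum over $h_j$ is $O(Tde^{-c_0\omega})$. The other sums are $O(\omega)$. The total error is $O(D^CT\omega^ke^{-c_0\omega})$, which proves \eqref{claim} if $c_1$ is small enough.
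\end{proof}

\section{On the relevant Poisson process}\label{s5}

In this section we assume that, for some fixed $s\in(0,1)$ and $c>0$,
\begin{equation}\label{head}
H_0^{1-s}\,\A(|K_q|/\kappa_q)^s\ll e^{-c\omega}.
\end{equation}
By \eqref{half}, this holds with $s=1/2$ if $\lambda_0$ is small. Put
\[
X_h=\frac{K_q(a-h)}{2\pi\kappa_qh},\qquad W(t)=\sum_{h\in\HH}X_he(ht).
\]
Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For small $\epsilon$, the function $\chi_\epsilon(x)=\chi(\epsilon x)-\chi(x/\epsilon)$ has compact support in $\R\setminus\{0\}$ and equals $1$ for $2\epsilon\leq|x|\leq1/\epsilon$.

\begin{proposition}[The Fourier coefficients of the path]\label{coef}
In the following statements $h$ runs over $\HH$, and $\vartheta,\vartheta_j$ are zero or non-resonant.
\begin{enumerate}
\item[(a)] $\sup_t|\Kl_q(t)/\kappa_q+i(W(t)-W(0))|$ tends to $0$ in probability.
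\item[(b)] For $0<u<v$,
\[
\E\sum_{|X_h|>u}1\ll\frac1u,\qquad\E\sum_{|X_h|\leq u}X_h^2\ll u,\qquad\E\sum_{u<|X_h|\leq v}|X_h|\ll\log\frac{2v}u.
\]
\item[(c)] Let $g_j(x)=|x|\sgn(x)^{\sigma_j}G_j(\log|x|)$ for $j\leq k$, where $G_j$ is supported in $[-\log\omega,\log\omega]$ and $G_j^{(i)}\ll_i1$ for all $i\geq0$. Then
\[
\E\sumd_{\h}\prod_jg_j(X_{h_j})e(\vartheta_jh_j)=\prod_j\Big(\mathbf 1_{\vartheta_j=0}\int_\R g_j(x)\frac{dx}{2\pi x^2}\Big)+O(\omega^{-1}).
\]
\item[(d)] For fixed $\epsilon\in(0,1]$, one has $\limsup\E|\sum_hX_h\chi(X_h/\epsilon)e(\vartheta h)|^2\ll\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $\kappa_q\geq12^{-\omega}$, we may truncate at $H_1$. The frequencies up to $H_0$ are negligible because, by subadditivity of $x^s$ and \eqref{head},
\[
\E\Big(\frac{|K_q(a)|}{\kappa_q}+\sum_{0<|h|\leq H_0}|X_h|\Big)^s\ll\frac q{\varphi(q)}e^{-c\omega}\to0.
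\]

(b) Apply Lemma \ref{sieve} to the ranges $H<|h|\leq2H$ with $H=2^jH_0$. The first expectation is
\[
\ll\A\sum_HH\,\mathbf 1_{|K_q|>u\kappa_qH}\leq\frac{2\,\A|K_q|}{u\kappa_q}=\frac2u.
\]
The other two bounds follow by a dyadic decomposition of $|X_h|$.

(c) Apply Proposition \ref{corr} with $\alpha=\nu=1$, with $w_j(h)=\sgn(h)^{\sigma_j}/(2\pi|h|)$, and with $G_j$ translated by $\log(2\pi\kappa_q)$. Only the factors with $\sigma_j=\vartheta_j=0$ remain to be evaluated. Put $y=|K_q|/(2\pi\kappa_q)$. Such a factor equals
\[
\A\Big(2y\sum_{H_0<h\leq H_1}\frac{G_j(\log(y/h))}h\Big).
\]
The inner sum is always $O(\omega)$. Since $y\leq72^\omega\leq H_1/\omega$, it equals $\int G_j+O(1/H_0)$ when $y\geq\omega H_0$. Now $\A y=1/(2\pi)$, while \eqref{head} gives
\[
\A(y\,\mathbf 1_{y<\omega H_0})\leq(\omega H_0)^{1-s}\A y^s\ll\omega e^{-c\omega}.
\]
Up to an exponentially small error, the factor is therefore $\pi^{-1}\int G_j=\int g_j(x)\,dx/(2\pi x^2)$.

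(d) Replace $x\chi(x/\epsilon)$ by $g(x)=x(\chi(x/\epsilon)-\chi(H_1^2x))$. This changes the sum by $O(1/H_1)$. Expand the square. The diagonal is $O(\epsilon)$ by (b). The function $g$ gives a test function with $\sigma=1$, so the off-diagonal part tends to $0$ by Proposition \ref{corr}.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D}}\label{s6}

\subsection{Proof of Theorem \ref{A}}
Choose $\lambda_0$ so that \eqref{head} holds. Every non-trivial integer combination of the $t_j$ is non-resonant. Consider the points
\[
(X_h,ht_1,\dots,ht_r)\in(\R\setminus\{0\})\times(\R/\Z)^r\qquad(h\in\HH,\ X_h\neq0).
\]
Proposition \ref{coef}(c) evaluates their factorial moment measures on products of smooth functions of $x$ and characters of the torus. By positivity and density, these measures converge vaguely to the powers of $(2\pi x^2)^{-1}dx\,d\boldsymbol\theta$.

Let $\Psi(\boldsymbol\theta)=\Im\sum_j\overline{z_j}(e(\theta_j)-1)$. By Lemma \ref{poisson}, the sum $\sum_hX_h\chi_\epsilon(X_h)\Psi(ht_1,\dots,ht_r)$ converges in law. The characteristic function of the limit, evaluated at $1$, is
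\[
\exp\Big(-\iint\big(1-\cos(x\chi_\epsilon(x)\Psi(\boldsymbol\theta))\big)\frac{dx\,d\boldsymbol\theta}{2\pi x^2}\Big).
\]
Since $\int_\R(1-\cos ux)x^{-2}dx=\pi|u|$, this tends to $\exp(-\frac12\int|\Psi|)$ as $\epsilon\to0$.

By Proposition \ref{coef}(b), some $|X_h|$ exceeds $1/\epsilon$ only with probability $O(\epsilon)$. By part (d), the small coefficients contribute $O(\epsilon)+o(1)$ in mean square. Part (a) and Lemma \ref{approx} complete the proof. \qed

\subsection{Proof of Theorem \ref{B}}
Keep the same $\lambda_0$. Put $N=\omega/(\log\omega)^3$ and
\[
\Lambda=\{h\in\HH:|X_h|>1/N\},\qquad S=\sum_{h\in\Lambda}|X_h|.
\]
By Proposition \ref{coef}(b), $|\Lambda|\leq\omega/(\log\omega)^2$ with probability tending to $1$. The same bound shows that the sum of those $|X_h|$ that exceed $1$ is $\OP(1)$. With part (d), this also gives $W(0)=\OP(1)$.

\emph{Step 1: the radius.} Take $0\leq G\leq1$ equal to $1$ on $[-\log N,0]$, supported in $[-\log N-1,1]$, and with bounded derivatives. Let $g(x)=|x|G(\log|x|)$. By Proposition \ref{coef}(c) with $k=1,2$, and by (b) for the diagonal, $\sum_hg(X_h)$ has mean $\pi^{-1}\log N+O(1)$ and variance $O(1)$. By (b), it differs from $S$ by $\OP(1)$. Thus
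\begin{equation}\label{radius}
S=\pi^{-1}\log\omega+\OP(\log\log\omega).
\end{equation}

\emph{Step 2: the other frequencies.} We claim that
\begin{equation}\label{rest}
\sup_t\Big|\sum_{h\in\HH\setminus\Lambda}X_he(ht)\Big|=\OP(\log\log\omega).
\end{equation}
Choose a large prime $P\mid q$, and write $X_h=X_h'K_P(a-h)/\kappa_P$, where $X_h'=K_{q/P}(a-h)/(2\pi\kappa_{q/P}h)$. The bounds of Proposition \ref{coef}(b) hold for $X_h'$, with the same proof. The set $\Lambda'=\{h\in\HH:|X_h'|>1/\omega\}$ contains $\Lambda$ for large $\omega$, and
\[
\sum_{h\in\Lambda'\setminus\Lambda}|X_h|\leq\frac{|\Lambda'|}\omega+\sum_{1/\omega<|X_h|\leq1/N}|X_h|=\OP(\log\log\omega).
\]

It remains to bound $R(t)=\sum_{h\in\HH\setminus\Lambda'}X_h'K_P(a-h)e(ht)$, which we do by the method of Salem and Zygmund \cite{SZ}. The quantity $\Sigma=\sum_{h\in\HH\setminus\Lambda'}|X_h'|^2$ is $\OP(1/\omega)$. Condition on $a\bmod q/P$. This fixes the $X_h'$, the set $\Lambda'$ and $\Sigma$.

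The elements of $\HH$ are distinct modulo $P$. Also, $x^j=\sum_\ell c_{j,\ell}\sym_\ell(x)$ with $c_{j,\ell}\geq0$ and $\sum_\ell c_{j,\ell}(\ell+1)=2^j$. So, by Lemma \ref{prime}, every joint moment of order $2\omega$ of the $K_P(a-h)$ is within $C^\omega P^{-1/2}$ of the corresponding moment of independent Sato--Tate variables. Khintchine's inequality then bounds the conditional mean of $|R(t)|^{2\omega}$ by
\[
(C\omega\Sigma)^\omega+(CH_1)^{2\omega}P^{-1/2}\leq(C\omega\Sigma)^\omega+1.
\]
The Cauchy--Schwarz inequality, applied to the coefficients of $R^\omega$, gives
\[
\|R\|_\infty\leq(2\omega H_1+1)^{1/(2\omega)}\|R\|_{L^{2\omega}}\ll\|R\|_{L^{2\omega}}.
\]
Hence the conditional mean of $\|R\|_\infty$ is $O(1+\sqrt{\omega\Sigma})$, and \eqref{rest} follows.

\emph{Step 3: absence of small relations.} We claim that, with probability tending to $1$, there is no non-trivial relation $\sum_{h\in\Lambda}n_hh=0$ with integers $|n_h|\leq\omega$.

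Let $q_1$ be the product of the large primes, and let $q_0=q/q_1$. Write
\[
|X_h|=c_hY_h,\qquad c_h=\frac{|K_{q_0}(a-h)|}{2\pi\kappa_{q_0}|h|},\qquad Y_h=\frac{|K_{q_1}(a-h)|}{\kappa_{q_1}}.
\]
Lemma \ref{sieve} gives $\E\sum_{h\in\HH}c_h\ll\omega$. We may therefore condition on a class $a\bmod q_0$ for which $\sum c_h\leq\omega^2$.

By \eqref{half} for $q_1$, one has $\E Y_h^{1/2}\leq\zeta$ with $\zeta=e^{-c\omega}$. The probability that $\Lambda$ contains some $h$ with $c_h>\zeta$ is thus at most
\[
\sum_{c_h>\zeta}(Nc_h)^{1/2}\zeta\leq N^{1/2}\omega^2\zeta^{1/2}\to0.
\]

By Jackson's theorem, there is a polynomial of degree $O(\omega)$ lying between $|x|$ and $|x|+1/\omega$ on $[-2,2]$. Its coefficients in the basis $\sym_\ell$ are bounded. Let $p$ be a large prime, and let $h_1,\dots,h_k\in\HH$ be distinct, with $k\leq\omega$. Lemma \ref{prime} gives
\[
\E\prod_j|K_p(a-h_j)|\leq\Big(\frac8{3\pi}+\frac1\omega\Big)^k+(C\omega)^{2k}p^{-1/2}\leq\kappa_p^k\Big(1+\frac C\omega\Big)^k.
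\]
Multiplying over these primes gives $\E\prod Y_{h_j}\leq C^k$. So $h_1,\dots,h_k$ all lie in $\Lambda$ with probability at most $\prod_j(CNc_{h_j})$.

In a relation with $k$ non-zero coefficients, $h_k$ is determined by the coefficients and by $h_1,\dots,h_{k-1}$. The expected number of relations with $k\leq\omega/(\log\omega)^2$ and $c_{h_k}\leq\zeta$ is therefore at most
\[
\zeta\sum_{k\leq\omega/(\log\omega)^2}(2\omega\cdot CN\omega^2)^k\leq\zeta\,e^{O(\omega/\log\omega)}\to0.
\]
This proves the claim.

\emph{Step 4: filling the disc.} We follow the classical proof of Kronecker's theorem by products of Fej\'er kernels. Let $\mathcal F(x)=\sum_{|n|<\omega}(1-|n|/\omega)e(nx)$, and let $(\theta_h)_{h\in\Lambda}$ be any real numbers. On the event of Step 3, $\prod_{h\in\Lambda}\mathcal F(ht-\theta_h)$ is a probability density on $[0,1]$, and each $e(ht-\theta_h)$ has mean $1-1/\omega$ under it. So some $t$ satisfies
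\[
\Big|\sum_{h\in\Lambda}X_he(ht)-\sum_{h\in\Lambda}X_he(\theta_h)\Big|\leq S\sqrt{2/\omega}.
\]

The set of all sums $\sum_{h\in\Lambda}X_he(\theta_h)$ is connected, invariant under rotation, and contained in the disc of radius $S$. It contains $S$. By a greedy choice of signs, it also contains a point of modulus at most $\max|X_h|=\OP(1)$. Hence it contains the annulus between these two radii. The theorem now follows from \eqref{radius}, \eqref{rest} and Proposition \ref{coef}(a). For its last formula, note that $\kappa_q=(8/(3\pi))^{\omega+o(\omega)}$ along a typical sequence. \qed

\subsection{Proof of Theorem \ref{C}}
Let $\psi_q=\log\m_q$. By \eqref{basic}, each $Q$ contributes $O(1)$ to $\psi_q$ and to its first derivatives on $[1/2,3]$. At the large primes, the law of $K_p$ tends to $\mu_{ST}$. Hence
\begin{equation}\label{cumul}
\psi_q^{(j)}(s)=(\psi^{(j)}(s)+o(1))\,\omega\qquad(0\leq j\leq2),
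\end{equation}
uniformly for $1/2\leq s\leq3$.

\emph{Case (1).} Choose $\lambda<\lambda_0<I(1)$. The function $(1-s)\lambda_0+\psi(s)-s\psi(1)$ vanishes at $s=1$, with derivative $I(1)-\lambda_0>0$. So \eqref{head} holds for some $s<1$. Since $0<\lambda<\lambda_0$, the number $n/L$ is non-resonant for every fixed integer $n\neq0$. The proof of Theorem \ref{A} used nothing else, and it applies with $r=1$ and $t_1=1/L$.

\smallskip
In the other two cases, choose $\lambda_0<\lambda$. Fix $z\in\C$ and let $\Psi(y)=\Re(\overline zB(y))$, so that $\Psi(y)\ll(1+|y|)^{-1}$. By Proposition \ref{trunc},
\begin{equation}\label{short}
L\,\Re(\overline z\,\Kl_q(1/L))=\sum_{|h|\leq H_1}\Psi(h/L)K_q(a-h)+\OP(e^{-\omega}).
\end{equation}

Fix $k$, and let $h_1,\dots,h_k$ be distinct with $|h_j|\leq H_1$. Let $F_1,\dots,F_k$ have sup norms and Lipschitz constants $e^{O(\omega)}$ on $[-6^\omega,6^\omega]$. Conditioning on $a\bmod q/P$ for a large prime $P$, and applying Proposition \ref{local} modulo $P$, we get
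\begin{equation}\label{odd}
\E\prod_jF_j(K_q(a-h_j))\ll e^{-\omega^2}\qquad\text{if some $F_j$ is odd.}
\end{equation}

Let $\mathbb P_s$ be the probability measure on $\Z/q\Z$ with density $|K_q|^s/\m_q(s)$. Under $\mathbb P_s$, the variable $\log|K_q|$ is a sum of $\omega$ independent terms with bounded absolute third moments. Its mean is $\psi_q'(s)$ and its variance is $\psi_q''(s)$.

\emph{Case (2).} By \eqref{cumul} and the intermediate value theorem, there are $\alpha_q\to\alpha$ such that
\[
L\,\m_q(\alpha_q)\,v^{-\alpha_q}=\sqrt{2\pi V},\qquad\text{where }v=e^{\psi_q'(\alpha_q)}\geq1,\quad V=\psi_q''(\alpha_q)\asymp\omega.
\]
Let $\Theta$ be the characteristic function of $\log|K_q/v|$ under $\mathbb P_{\alpha_q}$. Lyapunov's theorem gives $\Theta(\tau/\sqrt V)\to e^{-\tau^2/2}$.

We also have $|\Theta(\tau)|\leq e^{-c\omega\min(1,\tau^2)}$ for $|\tau|\leq\omega$. To see this, consider the factor at a large prime. For $|\tau|$ below a small constant, use Taylor's formula. For the other $\tau$, Proposition \ref{local} puts the factor within $o(1)$ of its Sato--Tate analogue. The modulus of the latter stays away from $1$, because $\mu_{ST}$ has a density.

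By Fourier inversion, for $G\in C_c^\infty(\R)$, the $\mathbb P_{\alpha_q}$-mean of $\sqrt{2\pi V}\,G(\log|K_q/v|-u)$ is bounded uniformly in $u$, and tends to $\int G$ for $u=0$. It follows that
\begin{equation}\label{llt}
L\,\A\,g(|K_q|/v)\to\int_0^\infty\frac{g(x)\,dx}{x^{1+\alpha}},\qquad L\,\A\,\mathbf 1_{u<|K_q|/v\leq2u}\ll u^{-\alpha_q},
\end{equation}
for $g\in C_c^\infty(0,\infty)$ and all $u>0$.

Now apply Proposition \ref{corr} with exponent $\alpha_q$, with $\nu=0$, and with weights $L^{-1}w(h/L)$ for $w\in C_c^\infty(\R\setminus\{0\})$. The factors $\sqrt{2\pi V}$ are absorbed by its error term. We find that the factorial moment measures of the points $(K_q(a-h)/v,\,h/L)$ converge vaguely, on $(\R\setminus\{0\})^2$, to the powers of $\frac12|x|^{-1-\alpha}dx\,dy$. Lemma \ref{poisson} therefore applies to the sum of $x\Psi(y)\chi_\epsilon(x)\chi_\epsilon(y)$ over these points.

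Let $\xi_h$ be the value of $x\Psi(y)(1-\chi_\epsilon(x)\chi_\epsilon(y))$ at the $h$-th point, for $|h|\leq H_1$. Replace $\xi_h$ by the nearest point of $[-1,1]$, which is still an odd Lipschitz function of $K_q(a-h)$. By \eqref{odd} and Chebyshev's inequality, for fixed $u\in(0,1)$,
\[
\mathbb P\Big(\Big|\sum_h\xi_h\Big|>u\Big)\leq2u^{-2}\sum_h\E\min(1,\xi_h^2)+o(1).
\]
Use Lemma \ref{sieve} on intervals of length $\epsilon L$, together with \eqref{llt}. The last sum is at most a constant times
\[
\iint\min\Big(1,\frac{x^2}{(1+|y|)^2}\Big)\frac{dx\,dy}{|x|^{1+\alpha_q}},
\]
taken over the region where $|x|$ or $|y|$ lies outside $[4\epsilon,1/(2\epsilon)]$. Since $1<\alpha<2$, this tends to $0$ with $\epsilon$, uniformly for large $q$.

By Lemma \ref{approx}, the sum in \eqref{short} divided by $v$ converges in law. The characteristic function of the limit at $1$ is $\exp(-c_\alpha\int|\Psi|^\alpha)$, where $c_\alpha=\int_0^\infty(1-\cos x)x^{-1-\alpha}dx$. Take $A_q=c_\alpha^{1/\alpha}v/L$.

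\emph{Case (3).} Let $\varrho=\varphi(q)/q=\m_q(2)$, and fix $1/4<\lambda'<\lambda/2$. Take $0\leq G\leq1$ equal to $1$ on $[0,\lambda'\omega]$, supported in $[-1,\lambda'\omega+1]$, and with bounded derivatives. Put $F(x)=xG(\log|x|)$.

Since $\psi'(2)=1/4$, Chebyshev's inequality under $\mathbb P_2$ gives $\A(K_q-F(K_q))^2=o(\varrho)$. Define
\[
\xi_h=(L\varrho)^{-1/2}\,(\Psi\chi_\epsilon)(h/L)\,F(K_q(a-h)).
\]
By \eqref{odd} and Lemma \ref{sieve}, the difference between $\sum\xi_h$ and $(L\varrho)^{-1/2}$ times the sum in \eqref{short} has mean square $O(\epsilon)+o(1)$.

Since $\lambda'<\lambda/2$, the $\xi_h$ tend to $0$ uniformly. Proposition \ref{corr} with $\alpha=2$ and $\nu=0$ gives, for every $k$,
\[
\E\sumd_{\h}\xi_{h_1}^2\cdots\xi_{h_k}^2\to\Big(\int(\Psi\chi_\epsilon)^2\Big)^k.
\]
Expand a moment of $\sum\xi_h$. The terms in which some index has odd multiplicity are negligible by \eqref{odd}. The terms with even multiplicities, one of them at least $4$, are negligible because the $\xi_h$ are uniformly small. Only the pairings remain, so $\sum\xi_h$ is asymptotically Gaussian with variance $\int(\Psi\chi_\epsilon)^2$. Finally, Plancherel's formula gives $\int|B|^2=1$ and $\int B^2=0$, whence $\int\Psi^2=|z|^2/2$. Lemma \ref{approx} concludes. \qed

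\subsection{Proof of Theorem \ref{D}}\label{sD}
For fixed $H$ and $\omega(q)\leq r$, the truncated sums of Proposition \ref{trunc} lie in one compact subset of $C^0([0,1],\C)$. The proposition applies to all but finitely many $q$. So, for every $\epsilon>0$, there is a compact set whose $\epsilon$-neighbourhood contains each $\Kl_q$ with probability at least $1-\epsilon$. In a complete metric space, this implies tightness.

For the second statement, Proposition \ref{local} and \eqref{weil} show that $(K_q(a-h))_{|h|\leq H}$ converges in law to $(V_{1,h}\cdots V_{r,h})_{|h|\leq H}$. Passing to the limit in Proposition \ref{trunc}, we see that the symmetric partial sums of the random series form a Cauchy sequence in $L^4$, with values in $C^0([0,1],\C)$. This defines the series, and Lemma \ref{approx} gives the convergence in law. \qed

\appendix
\section{Probabilistic tools}\label{app}

\begin{lemma}[Approximation in law {\cite[Theorem 3.2]{Bi}}]\label{approx}
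Consider random elements of a separable Banach space. Suppose that $Y_{n,\epsilon}\to Y_\epsilon$ in law as $n\to\infty$, and that $Y_\epsilon\to Y$ in law as $\epsilon\to0$. Suppose also that, for every $u>0$,
\[
\lim_{\epsilon\to0}\limsup_n\mathbb P(\|Y_n-Y_{n,\epsilon}\|>u)=0.
\]
Then $Y_n\to Y$ in law.
\end{lemma}

The $k$-th factorial moment measure of a finite random family of points $(x_h)$ is $\E\sum^{\neq}\delta_{(x_{h_1},\dots,x_{h_k})}$.

\begin{lemma}[Moment criterion for a Poisson limit]\label{poisson}
Let $\upsilon$ be a Radon measure on a locally compact second countable space. Consider a sequence of finite random families of points. Suppose that, for every $k$, their $k$-th factorial moment measures converge vaguely to $\upsilon^{\otimes k}$. Then, for every real continuous compactly supported $F$, the sum $\sum_hF(x_h)$ converges to the law with characteristic function $u\mapsto\exp\int(e^{iuF}-1)\,d\upsilon$.
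\end{lemma}

\begin{proof}
Expand the $n$-th moment according to the partition formed by equal indices. It converges to the $n$-th moment of the stated law, whose cumulants are $\int F^jd\upsilon$. That law has finite exponential moments, so it is determined by its moments.
\end{proof}

\end{document}
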